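\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.12in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\GL}{\mathrm{GL}}
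\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Orb}{\operatorname{Orb}}
\newcommand{\dOrb}{\partial\!\operatorname{Orb}}
\newcommand{\vp}{\varpi}

\title[The large kernel conjecture]
{The Large Kernel Conjecture for Derivatives of\\
Jacquet--Rallis Orbital Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a $p$-adic field $F$ with unramified quadratic extension $E$. The arithmetic fundamental lemma concerns the first derivatives of Jacquet--Rallis orbital integrals on $\GL_n(E)\times\GL_{n+1}(E)$ at the orbits that match the non-split unitary group. Li, Rapoport and Zhang conjectured that the spherical Hecke functions for which all these derivatives vanish generate the unit ideal, and they verified this for $n=1$. We prove it for every $n$. More strongly, the functions whose orbital integrals at these orbits vanish to any prescribed order surject onto every finite-dimensional quotient algebra of the Hecke algebra. We also show that the derivatives of the Hecke functions of degree at most $N$ span a space whose dimension has exact order $N^{n-1}$. The main step is a difference equation for the orbital integrals, with inverse $L$-factors as coefficients, that holds at all non-split orbits simultaneously.
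\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and the conjecture}
Fix a non-archimedean local field $F$ of characteristic zero, and let $E$ be its unramified quadratic extension. The relative trace formula of Jacquet and Rallis \cite{JR11} involves orbital integrals $\Orb(\gamma,\phi,s)$ on
\[
G=\GL_n(E)\times\GL_{n+1}(E)
\]
that depend on a complex parameter $s$. Each regular semisimple $\gamma\in G$ matches an orbit on a product of unitary groups, attached either to the split or to the non-split Hermitian space of dimension $n+1$. Let $G^-$ be the set of $\gamma$ of the second kind.

Suppose for the moment that the residue characteristic is odd, and that $\phi$ lies in the spherical Hecke algebra $\cH$ of $G$. The values at $s=0$ are described by Leslie's fundamental lemma \cite{Les23}; in particular they vanish on $G^-$. The next term of the Taylor expansion defines a linear map
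\[
\dOrb\colon\cH\longrightarrow C^\infty(G^-),\qquad
\dOrb(\gamma,\phi)=\frac{d}{ds}\Big|_{s=0}\Orb(\gamma,\phi,s).
\]
For the unit element it computes intersection numbers on Rapoport--Zink spaces. This is the arithmetic fundamental lemma, formulated in \cite{Zh12} and proved in \cite{Zh21,MZ24,ZZ25}. Li, Rapoport and Zhang \cite{LRZ24} conjectured an extension of that identity to all of $\cH$.

Partly with $p$-adic heights in mind, they also asked how much of $\phi$ can be recovered from $\dOrb(\cdot,\phi)$. The values at $s=0$ determine the base change of $\phi$ to the unitary groups \cite[\S8]{LRZ24}. For the derivative they predicted the opposite behavior: \emph{the kernel of $\dOrb$ generates $\cH$ as an ideal} \cite[Conjecture~1.0.2]{LRZ24}. The kernel is only a vector subspace, so the content of this ``large kernel'' conjecture is that every unramified representation is detected by some function with identically vanishing derivative.

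They proved the case $n=1$ by evaluating the orbital integrals, and found that the image of $\dOrb$ is then two-dimensional \cite[Theorem~8.2.3]{LRZ24}. Chen \cite{Ch25} studied the corresponding question for the semi-Lie orbital integrals of $\GL_2$, again through explicit formulas. To our knowledge the conjecture has remained open for every $n\ge2$. We prove it here in a stronger form and determine the order of growth of the image.

\subsection{The Theorem}
From now on the residue characteristic is arbitrary. For $\kappa\ge1$ put
\[
\cV_\kappa=\{\phi\in\cH:\ \operatorname{ord}_{s=0}\Orb(\gamma,\phi,s)\ge\kappa\ \text{ for all }\gamma\in G^-\}.
\]
Thus $\cV_2\subset\ker\dOrb$. Let $\cH_{\le N}$ be the span of the characteristic functions of those double cosets whose elementary divisors all have valuation between $0$ and $N$.

\begin{theorem}\label{thm:main}
Let $n\ge1$.
\begin{enumerate}
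\item For every $\kappa\ge1$ and every ideal $\fb\subset\cH$ of finite codimension,
\[
\cV_\kappa+\fb=\cH.
\]
In particular, the kernel of $\dOrb$ generates $\cH$ as an ideal.
\item There is a constant $C=C(n,F)$ such that, for all $N\ge1$,
\[
\binom{N+n-2}{n-1}\le\dim\dOrb(\cH_{\le N})\le C\,N^{n-1}.
\]
\end{enumerate}
\end{theorem}

By (1), a function in the kernel can be given arbitrary eigenvalues on any finite set of unramified representations. To interpret (2), note that $\dOrb$ factors through base change, and that the base change of $\cH_{\le N}$ has dimension of order $N^n$; see \eqref{eq:dim}. The kernel therefore has density one in the Hecke algebra of the unitary groups, although its codimension is infinite as soon as $n\ge2$.

\begin{remark}[Intersection numbers]
Conjecture~1.0.2 of \cite{LRZ24} has a second clause, in which $\dOrb$ is replaced by intersection numbers of Hecke translates of the diagonal cycle. We do not prove that clause unconditionally. Theorem~\ref{thm:main} reduces it to the arithmetic fundamental lemma conjectured in \cite{LRZ24}; see Corollary~\ref{cor:int}.
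\end{remark}

\subsection{The proof in outline}
One of the invariants of $\gamma$ is the conjugacy class of an $n\times n$ matrix $A(\gamma)$. A parity argument shows that $A(\gamma)$ has an eigenvalue of absolute value one whenever $\gamma\in G^-$. On the other hand, suppose that $\gamma$ is built from a strongly contracting element of a certain Levi subgroup $M$ and from two bounded elements in general position. Then $A(\gamma)$ has no such eigenvalue.

Spherical functions are not supported in general position, but this can be corrected in the Jacquet module. The unwanted part is killed by inverse Rankin--Selberg $L$-factors on one side of the trace formula, and essentially by an inverse Asai $L$-factor on the other. This gives a difference equation valid on all of $G^-$ (Proposition~\ref{prop:difference}), and hence explicit elements of $\cV_\kappa$. A calculation with their Satake transforms proves (1) and the upper bound in (2). For the lower bound we find orbits on which $\dOrb$ is triangular.

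Several of the tools are classical. We use the orbit filtration of Bernstein and Zelevinsky \cite{BZ77}, applied to spherical varieties as in Sakellaridis \cite{Sa08}, and the argument behind Casselman's asymptotics of matrix coefficients \cite[\S4]{Cas}. Linear factors of the same kind as ours appear in the formulas for spherical functions of Offen \cite{O04} and Sakellaridis \cite{Sa13}. The orbits used for the lower bound are $p$-adic analogues of the five-diagonal matrices of Cantero, Moral and Vel\'azquez \cite{CMV03}.

\subsection{Organization}
Conventions are collected in Section~\ref{sec:setup}. Section~\ref{sec:orbits} exhibits a region of $G$ that avoids $G^-$. The two Jacquet modules are treated in Section~\ref{sec:jacquet}, and the difference equation is derived in Section~\ref{sec:difference}. Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:proof} computes Satake transforms and finishes the proof.

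\section{Notation and spherical transforms}\label{sec:setup}

\subsection{Fields and groups}
Write $\cO$ for the ring of integers of $E$, $v$ for its valuation, and a bar for Galois conjugation. Let $\vp\in F$ be a uniformizer and $q$ the order of the residue field of $F$. The absolute value of $E$ satisfies $|\vp|=q^{-2}$. The letter $k$ always stands for $n$ or $n+1$, and $\gamma_k\in\GL_k(E)$ are the components of $\gamma\in G$. We decompose $E^{n+1}=E^n\oplus Ee$, with inclusion $\iota$ of $E^n$, projection $\pr$ onto $E^n$, and last coordinate $e^*$. Put
\[
K=\GL_n(\cO)\times\GL_{n+1}(\cO),\qquad H_1=\GL_n(E),\qquad H_2=\GL_n(F)\times\GL_{n+1}(F),
\]
where $H_1$ is embedded by $h\mapsto(h,\diag(h,1))$. Haar measures give volume one to integral points, and $\cH=C_c^\infty(K\backslash G/K)$.

Let $B\subset G$ be the upper triangular subgroup, which stabilizes the standard flag $\cE_\bullet$ of each $E^k$. Let $U$ be its unipotent radical and $\delta$ the modulus of its conjugation action on $U$. Let $W$ be the Weyl group, realized by permutation matrices, with longest element $w_0$. Set
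\[
m_k=\lfloor k/2\rfloor,\qquad r=m_{n+1}=n-m_n.
\]
For both values of $k$ we have
\begin{equation}\label{eq:r}
\{r,k-r\}=\{m_k,k-m_k\}.
\end{equation}
Let $P=MU_P$ be the standard parabolic subgroup with blocks of sizes $(m_k,k-2m_k,m_k)$ in $\GL_k$. Put $K_M=K\cap M$, and let $W_M$ be the Weyl group of $M$. Conjugation by $w_0$ preserves $M$ and takes $U_P$ to the opposite radical.

\subsection{Orbital integrals and matching}\label{ss:matching}
Define a character of $G$ by $\eta(g)=(-1)^{(n-1)v(\det g_n)+n\,v(\det g_{n+1})}$. As in \cite[\S5]{RSZ17} and \cite[\S3.2]{LRZ24}, for $\phi\in C_c^\infty(G)$ and regular semisimple $\gamma$ we put
\[
\Orb(\gamma,\phi,s)=\int_{H_1\times H_2}\phi(h_1^{-1}\gamma h_2)\,|\det h_1|^s\,\eta(h_2)\,dh_1\,dh_2.
\]
The integrand has compact support.

To any $\gamma\in G$ attach the matrices
\[
s_k=\gamma_k\bar\gamma_k^{-1},\qquad T=\diag(s_n,1)\,\bar s_{n+1},\qquad
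A(\gamma)=\pr\,T\,\iota=s_n\pr\,\bar s_{n+1}\iota.
\]
Replacing $\gamma$ by $h_1\gamma h_2$ conjugates $T$ and $A(\gamma)$ by $h_1$. The matrix $T$ is $\GL_n(E)$-conjugate to the inverse of the usual image of $\gamma$ in the symmetric space $\{g:g\bar g=1\}$. The standard description of matching \cite[\S2]{Zh12}, \cite[\S2]{RSZ17} therefore reads as follows. The element $\gamma$ is regular semisimple if and only if
\[
D(\gamma)=\det\big(e^*T^{j-i}e\big)_{0\le i,j\le n}\ne0.
\]
In that case $E^{n+1}$ carries a unique $T$-invariant Hermitian form with $(u,e)=e^*(u)$ for all $u$. Its determinant is $D(\gamma)$ up to a norm, and $\gamma\in G^-$ if and only if $v(D(\gamma))$ is odd.

\subsection{The working normalization}\label{ss:working}
For $t\in\C^\times$ put
\[
O_t(\gamma,\phi)=\int_{H_1\times H_2}\phi(h_1^{-1}\gamma h_2)\,t^{v(\det h_1)}\,dh_1\,dh_2.
\]
This is a Laurent polynomial in $t$, and $\Orb(\gamma,\eta\phi,s)=\eta(\gamma)O_t(\gamma,\phi)$ for $t=-q^{-2s}$. Multiplication by $\eta$ is an automorphism of the algebra $\cH$ preserving each $\cH_{\le N}$. We apply it once and for all. Thus $\cV_\kappa$ now consists of the $\phi$ for which $(t+1)^\kappa$ divides $O_t(\gamma,\phi)$ for all $\gamma\in G^-$, and $\dOrb$ is replaced by the derivative of $O_t$ at $t=-1$.

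We use complex coefficients, whereas \cite{LRZ24} uses rational ones. This makes no difference to Theorem~\ref{thm:main}: if $\phi$ has rational values then $O_t(\gamma,\phi)\in\Q[t^{\pm1}]$, so the subspaces in question are defined over $\Q$.

\subsection{Spherical transforms}\label{ss:transforms}
Let $R=\C[x_1^{\pm1},\dots,x_n^{\pm1},y_1^{\pm1},\dots,y_{n+1}^{\pm1}]$. For $\lambda\in\Z^n\times\Z^{n+1}$ let $z^\lambda\in R$ be the corresponding monomial and $\vp^\lambda\in G$ the corresponding diagonal element. When only one factor $\GL_k$ is under discussion, we call its variables $z_1,\dots,z_k$.

Define $\lambda(g)$ by $g\in U\vp^{\lambda(g)}K$, and put
\[
\cS\phi=\sum_{g\in G/K}\phi(g)\,\delta^{1/2}(\vp^{\lambda(g)})z^{\lambda(g)},\qquad
\cS_M\psi=\sum_{m\in M/K_M}\psi(m)\,\delta^{1/2}(\vp^{\lambda(m)})z^{\lambda(m)}.
\]
The first map is the Satake isomorphism $\cH\to R^W$. The second is the Satake isomorphism $C_c^\infty(K_M\backslash M/K_M)\to R^{W_M}$, twisted by an unramified character of $M$. For $f\in R^{W_M}$ write $\psi_f=\cS_M^{-1}(f)$.

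Let $\cM$ be a smooth representation of $G$, and let $[\Psi]$ denote the image of $\Psi\in\cM$ in the coinvariants $\cM_U$. Make $z^\lambda$ act on $\cM_U$ as $\delta^{-1/2}(\vp^\lambda)\vp^\lambda$. The definitions give
\begin{equation}\label{eq:action}
[\phi\Psi]=\cS\phi\cdot[\Psi]\quad(\Psi\in\cM^K),\qquad
[\psi_f\Psi]=f\cdot[\Psi]\quad(\Psi\in\cM^{K_M}).
\end{equation}

Let $Z\subset\operatorname{Spec}R$ be the subtorus given in each factor by $z_iz_{k+1-i}=1$, together with $z_{m_k+1}=1$ if $k$ is odd. Its $n$ \emph{free coordinates} are $x_1,\dots,x_{m_n},y_1,\dots,y_{m_{n+1}}$. Put
\[
\Lambda_M=\C[Z]^{S_{m_n}\times S_{m_{n+1}}},
\]
and let $\Lambda\subset\Lambda_M$ be the subring of functions that are also invariant under the inversion of each free coordinate. Let $\Lambda_{\le N}$ be the subspace of $\Lambda$ in which all exponents lie in $[-N,N]$. Then
\begin{equation}\label{eq:dim}
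\dim\Lambda_{\le N}=\binom{N+m_n}{m_n}\binom{N+m_{n+1}}{m_{n+1}},
\end{equation}
a polynomial in $N$ of degree $n$. The map $\phi\mapsto\cS\phi|_Z$ sends $\cH_{\le N}$ onto $\Lambda_{\le N}$. Indeed, in each factor the two spaces are spanned by the products of at most $N$ elementary symmetric functions of the $z_i$ and of the $z_i+z_i^{-1}$ respectively. This surjection $\cH\to\Lambda$ is base change, written in Satake coordinates. We call its kernel $\fa$.

\subsection{Depth}
The \emph{depth} of $\lambda$ is the minimum of $\langle\alpha,\lambda\rangle$ over the roots $\alpha$ in $U_P$. Let $M^{\ge d}$ be the union of the cosets $K_M\vp^\lambda K_M$ with $\lambda$ of depth at least $d$. We say that $f\in R^{W_M}$ has depth at least $d$ if all its exponents do. In that case $\psi_f$ is supported in $M^{\ge d}$, because the Satake isomorphism is triangular and the depth condition is convex and $W_M$-invariant.

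For $g\in G$ put $\phi_g=\operatorname{vol}(KgK)^{-1}\mathbf 1_{KgK}$, and for $f\in R^{W_M}$ put
\[
\Phi(f)=\int_M\psi_f(m)\,\phi_m\,dm\ \in\cH.
\]

\begin{lemma}\label{lem:macdonald}
There is a constant $c_P>0$ such that, for every $f\in R^{W_M}$ of depth at least $0$,
\[
\cS\Phi(f)=c_P\sum_{w\in W/W_M}w\Big(f\prod_{\alpha\text{ in }U_P}\frac{1-q^{-2}z^{-\alpha}}{1-z^{-\alpha}}\Big).
\]
\end{lemma}

\begin{proof}
By linearity we may take $\psi_f=\operatorname{vol}(K_M\vp^\lambda K_M)^{-1}\mathbf 1_{K_M\vp^\lambda K_M}$ with $\lambda$ dominant for $G$. Then $\Phi(f)=\phi_{\vp^\lambda}$. Macdonald's formula \cite[V.3]{Mac} states that
\[
\cS\phi_{\vp^\lambda}=c_G\,\delta^{1/2}(\vp^\lambda)\sum_{w\in W}w\Big(z^\lambda\prod_{\alpha>0}\frac{1-q^{-2}z^{-\alpha}}{1-z^{-\alpha}}\Big),
\]
with $c_G>0$ independent of $\lambda$. The same formula with $W_M$, the positive roots of $M$ and a constant $c_M$ gives $f$. Summing first over $W_M$ proves the lemma with $c_P=c_G/c_M$.
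\end{proof}

\section{Elementary properties of non-split orbits}\label{sec:orbits}

\begin{lemma}\label{lem:unit}
If $\gamma\in G^-$, then $A(\gamma)$ has an eigenvalue of absolute value one.
\end{lemma}

\begin{proof}
Write $A=A(\gamma)$ and $Tu=Au+\ell(u)e$ for $u\in E^n$. Let $J$ be the Gram matrix on $E^n=e^\perp$ of the form in \S\ref{ss:matching}. Then $v(\det J)$ is odd, and the invariance of the form gives
\begin{equation}\label{eq:stein}
J-{}^t\!AJ\bar A={}^t\ell\,\bar\ell.
\end{equation}
The matrix $L$ with rows $\ell,\ell A,\dots,\ell A^{n-1}$ is invertible. Indeed, a vector in its kernel is killed by $e^*T^j$ for all $j\ge0$, and $D(\gamma)\ne0$.

Put $\rho=\det(1-A\otimes\bar A)$. If $\rho$ were zero, there would be eigenvectors $u$ of $A$ and $u'$ of $\bar A$, over an algebraic closure, whose eigenvalues have product one. Then \eqref{eq:stein} would give $\ell(u)\bar\ell(u')=0$, contradicting the invertibility of $L$. So $\rho\ne0$. We claim that
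\begin{equation}\label{eq:cauchy}
\rho\,\det J=\det L\cdot\det\bar L.
\end{equation}
Regard $A,\bar A,\ell,\bar\ell$ as independent variables, so that \eqref{eq:stein} defines $J$ as a regular function on $\{\rho\ne0\}$. If $A$ and $\bar A$ are diagonal, with entries $a_i$ and $\bar a_i$, then $J_{ij}=\ell_i\bar\ell_j/(1-a_i\bar a_j)$ and \eqref{eq:cauchy} is Cauchy's determinant formula. Both sides transform alike under changes of the two bases, so the claim follows by Zariski density. In particular $v(\rho)$ is odd.

If the lemma fails, then $A=A_+\oplus A_-$ over $E$, where the eigenvalues of $A_+$ have absolute value $>1$ and those of $A_-$ have absolute value $<1$. Accordingly $\rho=\rho_{++}\rho_{+-}\rho_{-+}\rho_{--}$. Here $\rho_{--}$ is a unit, $\rho_{-+}=\bar\rho_{+-}$, and $v(\rho_{++})=v(\det(A_+\otimes\bar A_+))$ is even. Thus $v(\rho)$ is even, a contradiction.
\end{proof}

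Let $\Delta$ denote the lower left $r\times r$ minor of a matrix.

\begin{definition}
For $\xi\in G$ put $X(\xi)=\xi_n\pr\,\xi_{n+1}^{-1}$ and $Y(\xi)=\xi_{n+1}\iota\,\xi_n^{-1}$. Define
\begin{align*}
G_1^\circ&=\{\xi\in G:\ \Delta(X(\xi))\,\Delta(Y(\xi))\ne0\},\\
G_2^\circ&=\{\xi\in G:\ \Delta(\xi_n\bar\xi_n^{-1})\,\Delta(\xi_{n+1}\bar\xi_{n+1}^{-1})\ne0\}.
\end{align*}
\end{definition}

The set $G_i^\circ$ is open and stable under $H_i$ on the right. It is stable under $P$ on the left, since $P$ preserves $\cE_r$ and $\cE_{k-r}$ by \eqref{eq:r}.

\begin{proposition}\label{prop:avoid}
Let $C_1\subset G_1^\circ$ and $C_2\subset G_2^\circ$ be compact. For large $d$, the set $H_1C_1^{-1}w_0M^{\ge d}C_2H_2$ does not meet $G^-$.
\end{proposition}

\begin{proof}
After replacing $C_i$ by $K_MC_i$, it suffices to consider $\gamma=\xi^{-1}w_0\vp^\lambda\zeta$ with $\xi\in C_1$, $\zeta\in C_2$ and $\lambda$ dominant of depth at least $d>0$. Put $\sigma_k=\zeta_k\bar\zeta_k^{-1}$ and $\mu=w_0\lambda$. In each factor set $S_k=\vp^{\mu}w_0\sigma_kw_0\vp^{-\mu}$. Then $s_k=\xi_k^{-1}S_k\bar\xi_k$, so $A=A(\gamma)$ is conjugate to $S_n\bar X\bar S_{n+1}Y$, where $X=X(\xi)$ and $Y=Y(\xi)$. The Cauchy--Binet formula gives
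\begin{equation}\label{eq:binet}
\Tr\textstyle\bigwedge^pA=\displaystyle\sum_{I,I',J,J'}(S_n)_{I,I'}\,\bar X_{I',J}\,(\bar S_{n+1})_{J,J'}\,Y_{J',I}\qquad(0\le p\le n),
\end{equation}
where the subscripts denote minors and all index sets have $p$ elements.

Fix $k$. The minor $(S_k)_{I,I'}$ is a minor of $\sigma_k$ multiplied by $\vp$ to the power
\[
\sum_{i\in I}(\mu_i-c)-\sum_{i\in I'}(\mu_i-c),
\]
for any real $c$. Let $c$ be the middle entry of $\mu$ if $k$ is odd, and the mean of the two middle entries if $k$ is even. Then $\mu_i-c\le-d/2$ for the first $m_k$ indices and $\mu_i-c\ge d/2$ for the last $m_k$. So the exponent either equals $-\sum_i|\mu_i-c|$ or exceeds it by at least $d/2$. Equality means that $I$ contains the first $m_k$ indices and none of the last $m_k$, and that $I'$ has the opposite property. For even $k$ this forces $p=r$. When $p=r$ it holds, in either factor, exactly when $I$ consists of the first $r$ indices and $I'$ of the last $r$.

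Hence, among all the terms of \eqref{eq:binet} for all $p$, a single one has the smallest exponent of $\vp$, by a margin of at least $d/2$. It occurs for $p=r$, with coefficient $\Delta(\sigma_n)\Delta(\bar X)\Delta(\bar\sigma_{n+1})\Delta(Y)$. On $C_1\times C_2$ this coefficient is bounded away from zero, and all the other coefficients are bounded. For large $d$ we conclude that $|\Tr\bigwedge^rA|>|\Tr\bigwedge^pA|$ for all $p\ne r$. The characteristic polynomial of $A$ then has no root of absolute value one, and Lemma~\ref{lem:unit} applies.
\end{proof}

\section{The basic functions in the Jacquet module}\label{sec:jacquet}

\subsection{Unipotent integrals}
Fix $t\in\C^\times$. Let $\chi_1(h)=t^{v(\det h)}$ on $H_1$, and let $\chi_2$ be the trivial character of $H_2$. Let $\cM_i$ be the space of smooth functions $\Psi$ on $G$ that satisfy $\Psi(gh)=\chi_i(h)^{-1}\Psi(g)$ for $h\in H_i$ and have compact support modulo $H_i$. The group $G$ acts by left translation. The map
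\begin{equation}\label{eq:average}
C_c^\infty(G)\longrightarrow\cM_i,\qquad \phi\longmapsto\Big(g\mapsto\int_{H_i}\phi(gh)\chi_i(h)\,dh\Big)
\end{equation}
is surjective. The \emph{basic function} $\Psi_i^0$ is the image of $\mathbf 1_K$. Let $\cM_i^\circ$ be the subspace of functions supported in $G_i^\circ$. For a subgroup $U'\subset U$, let $\cM_i(U')$ be the span of the vectors $u\Psi-\Psi$ with $u\in U'$.

For the rest of this subsection we drop the index $i$. For $\xi\in G$ put $B_\xi=B\cap\xi H\xi^{-1}$, $U_\xi=U\cap\xi H\xi^{-1}$ and
\[
I_\xi(\Psi)=\int_{U/U_\xi}\Psi(u\xi)\,du.
\]
The integral converges because unipotent orbits in the affine variety $G/H$ are closed, and it defines a functional on $\cM_U$. Suppose that $b=\xi h\xi^{-1}\in B_\xi$ lies in $\vp^\lambda U$, and let $\delta_\xi(b)$ be the modulus of conjugation by $b$ on $U_\xi$. The substitution $u\mapsto bub^{-1}$ shows that $I_\xi(b\Psi)=\chi(h)\delta(b)\delta_\xi(b)^{-1}I_\xi(\Psi)$. In other words,
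\begin{equation}\label{eq:eigen}
I_\xi\ \text{ vanishes on }\ \big(z^\lambda-\chi(h)\,\delta^{1/2}(b)\,\delta_\xi(b)^{-1}\big)\cM_U.
\end{equation}

\begin{lemma}\label{lem:criterion}
\leavevmode
\begin{enumerate}
\item If $\Psi\in\cM^{K_M}$ and $I_\xi(\Psi)=0$ for all $\xi\notin G^\circ$, then $\Psi\in\cM^\circ+\cM(U_P)$.
\item If $\Psi\in\cM^K$ and $I_\xi(\Psi)=0$ for all $\xi$, then $\Psi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $G/H$ is spherical, it has finitely many $B$-orbits, and they are locally closed. Suppose that $\Psi$ is congruent modulo $\cM(U)$ to a function $\Psi'$ supported in an open union of double cosets $\Omega\supsetneq G^\circ$. Choose $B\xi H\subset\Omega\setminus G^\circ$ closed in $\Omega$. The functions on $B\xi H$ form a representation compactly induced from a character of $B_\xi$. Integration over $U$-orbits identifies its $U$-coinvariants with a representation compactly induced from $B_\xi U$, as in \cite[\S5]{BZ77}. By hypothesis the restriction of $\Psi'$ therefore vanishes in these coinvariants. Restriction from $\Omega$ to $B\xi H$ is surjective, so we can change $\Psi'$ by an element of $\cM(U)$ to make it supported in $\Omega\setminus B\xi H$. Starting from $\Omega=G$, we obtain $\Psi\in\cM^\circ+\cM(U)$ after finitely many steps.

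Thus the image of $\Psi$ in the smooth $M$-module $(\cM/\cM^\circ)_{U_P}$ is fixed by $K_M$ and vanishes in the $(U\cap M)$-coinvariants. But Iwahori-fixed vectors of a smooth representation inject into these coinvariants; compare \cite{Bo76}. Indeed, a vector in the kernel is killed by the Iwahori double coset of $\vp^\lambda$ for sufficiently dominant $\lambda$, and this double coset is invertible in the Iwahori--Hecke algebra. So the image of $\Psi$ is zero.

(2) Repeat the argument with $P$ and $M$ replaced by $G$, and $G^\circ$ by the empty set.
\end{proof}

\subsection{The Galois side}
Define $\theta\in R^{W_M}$ as the product, over the two factors $\GL_k$, of
\[
\prod_{i\le m_k}\Big((1-z_i^{-1})\prod_{i<j\le k-m_k}(1-z_i^{-1}z_j^{-1})\Big).
\]

\begin{proposition}\label{prop:galois}
We have $\psi_\theta\Psi_2^0\in\cM_2^\circ+\cM_2(U_P)$. Moreover $\fa\Psi_2^0=0$.
\end{proposition}

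The second assertion is known \cite{O04,Les23}. It comes out of the same calculation.

\begin{proof}
Let $\xi\in G$ and consider one factor $\GL_k$. There $\xi H_2\xi^{-1}$ is the centralizer of the semilinear involution $\sigma(u)=\xi_k\bar\xi_k^{-1}\bar u$. Every Borel orbit on $\{s:s\bar s=1\}$ contains a permutation matrix \cite{Fl92}. Hence there are an involution $w\in S_k$ and a basis $u_1,\dots,u_k$ adapted to $\cE_\bullet$ with $\sigma u_i=u_{w(i)}$.

Given $i$, let $b$ multiply $u_j$ by $\vp$ for $j\in\{i,w(i)\}$ and fix the other basis vectors. Then $b\in B_\xi$. In this basis, the Lie algebra of $U_\xi$ is an $F$-form of the sum of the root spaces with $\alpha>0$ and $w\alpha>0$. Therefore
\[
\delta^{1/2}(b)\,\delta_\xi(b)^{-1}=\prod_{\alpha>0,\ w\alpha<0}|\alpha(b)|^{1/2}=1,
\]
because $\alpha\mapsto-w\alpha$ permutes the roots in the product and inverts $\alpha(b)$. By \eqref{eq:eigen}, $I_\xi$ vanishes on $\mathfrak p_\xi(\cM_2)_U$, where $\mathfrak p_\xi\subset R$ is generated by the following elements, taken in both factors:
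\[
z_i-1\quad(w(i)=i),\qquad z_iz_{w(i)}-1\quad(w(i)\ne i).
\]

If $\xi\notin G_2^\circ$, then $\sigma\cE_r\cap\cE_{k-r}\ne0$ in one of the factors, so $w(i)\le k-r$ for some $i\le r$. By \eqref{eq:r}, the smaller of $i$ and $w(i)$ is at most $m_k$ and the larger is at most $k-m_k$. Thus $\theta\in\mathfrak p_\xi$. The first assertion now follows from \eqref{eq:action} and Lemma~\ref{lem:criterion}(1).

For any $\xi$, the ideal $\mathfrak p_\xi$ is the prime ideal of a subtorus. By pairing off the fixed points of $w$, we see that this subtorus lies in a $W$-translate of $Z$. Hence $\cS\fa\subset\mathfrak p_\xi$, and Lemma~\ref{lem:criterion}(2) gives the second assertion.
\end{proof}

\subsection{The Rankin--Selberg side}
Define $\beta_t\in R^{W_M}$ by
\[
\beta_t=\prod_{\substack{i\le r\\ j\le n+1-r}}\big(1-q^{-1}t\,x_i^{-1}y_j^{-1}\big)
\prod_{\substack{i>n-r\\ j>r}}\big(1-q^{-1}t^{-1}x_iy_j\big).
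\]
To $\xi\in G$ attach the flags $\cF_\bullet=\xi_n^{-1}\cE_\bullet$ in $E^n$ and $\cG_\bullet=\xi_{n+1}^{-1}\cE_\bullet$ in $E^{n+1}$. Their common stabilizer in $H_1$ is $\xi^{-1}B_\xi\xi$.

\begin{lemma}\label{lem:flags}
If $\xi\notin G_1^\circ$, there are indices $i,j$ and a vector $u\in\cF_i\cap\cG_j$ outside $\cF_{i-1}+\cG_{j-1}+Ee$ such that one of the following holds:
\begin{enumerate}
\item[(a)] $i\le r$, $j\le n+1-r$ and $e\notin\cF_i+\cG_j$;
\item[(b)] $i>n-r$, $j>r$ and $e\in\cF_i+\cG_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Delta(X(\xi))=0$, then $\cF_{n-r}+\cG_r+Ee\ne E^{n+1}$, and we put $(i_0,j_0)=(n-r,r)$. Otherwise $\Delta(Y(\xi))=0$, so $\cF_r+\cG_{n+1-r}\ne E^{n+1}$, and we put $(i_0,j_0)=(r,n+1-r)$. In both cases $n-r\le i_0\le r\le j_0\le n+1-r$.

Suppose that $e\notin\cF_{i_0}+\cG_{j_0}$. Counting dimensions gives $\cF_{i_0}\cap\cG_{j_0}\ne0$. Choose a minimal pair $(i,j)\le(i_0,j_0)$ with $\cF_i\cap\cG_j\ne0$. This intersection is a line $Eu$, and $\cF_i+\cG_j=\cF_{i-1}\oplus\cG_{j-1}\oplus Eu$. The sum does not contain $e$, so $u\notin\cF_{i-1}+\cG_{j-1}+Ee$ and (a) holds.

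Suppose that $e\in\cF_{i_0}+\cG_{j_0}$. Choose a maximal pair $(i-1,j-1)\ge(i_0,j_0)$ such that $\Pi=\cF_{i-1}+\cG_{j-1}$ is a proper subspace. Then $j\le n+1$, and $i\le n$ because $e\in\Pi$. By maximality $\Pi$ is a hyperplane, with $\Pi\cap\cF_i=\cF_{i-1}$ and $\Pi\cap\cG_j=\cG_{j-1}$. Now
\[
\dim(\cF_i\cap\cG_j)=i+j-n-1,\qquad \dim(\cF_{i-1}\cap\cG_{j-1})=i+j-n-2.
\]
Hence some $u\in\cF_i\cap\cG_j$ lies outside $\Pi$, and (b) holds.
\end{proof}

\begin{proposition}\label{prop:rankin}
We have $\psi_{\beta_t}\Psi_1^0\in\cM_1^\circ+\cM_1(U_P)$.
\end{proposition}

\begin{proof}
Let $\xi\notin G_1^\circ$ and take $i,j,u$ from Lemma~\ref{lem:flags}. Choose a linear form $\ell$ that vanishes on $\cF_{i-1}+\cG_{j-1}+Ee$ and satisfies $\ell(u)=1$. The element $h=1+(\vp-1)\,u\otimes\ell$ lies in $H_1$ and preserves both flags. It acts by $\vp$ on $\cF_i/\cF_{i-1}$ and $\cG_j/\cG_{j-1}$, and trivially on the other graded pieces. So \eqref{eq:eigen} applies to $b=\xi h\xi^{-1}$, with
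\[
z^\lambda=x_iy_j,\qquad \chi_1(h)=t,\qquad \delta^{1/2}(b)=q^{2i+2j-2n-3}.
\]

The Lie algebra of $\xi^{-1}U_\xi\xi$ consists of the elements of $\operatorname{Lie}H_1$ that strictly lower both flags. Conjugation by $h$ acts on it with eigenvalues among $1,\vp,\vp^{-1}$. The $\vp$-eigenspace consists of the $u\otimes\ell'$ with $\ell'$ vanishing on $\cF_i+\cG_j+Ee$. The $\vp^{-1}$-eigenspace consists of the $u'\otimes\ell$ with $u'\in\cF_{i-1}\cap\cG_{j-1}$. Call their dimensions $d_+$ and $d_-$. Since $\cF_i\cap\cG_j=Eu\oplus(\cF_{i-1}\cap\cG_{j-1})$, we have $\dim(\cF_i+\cG_j)=i+j-1-d_-$. Thus
\[
d_+-d_-=\begin{cases}n+1-i-j&\text{in case (a)},\\ n+2-i-j&\text{in case (b)},\end{cases}
\qquad \delta_\xi(b)^{-1}=q^{2(d_+-d_-)}.
\]
It follows that $I_\xi$ kills the multiples of $x_iy_j-tq^{-1}$ in case (a), and those of $x_iy_j-tq$ in case (b). In each case this polynomial divides $\beta_t$. We conclude by \eqref{eq:action} and Lemma~\ref{lem:criterion}(1).
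\end{proof}

\section{A difference equation on the non-split orbits}\label{sec:difference}

For regular semisimple $\gamma$, define a $G$-invariant pairing on $\cM_1\times\cM_2$ by
\[
\langle\Psi_1,\Psi_2\rangle_\gamma=\int_G\Psi_1(g\gamma^{-1})\Psi_2(g)\,dg.
\]
Suppose that $\Psi_i$ is the image of $\phi_i$ under \eqref{eq:average}, and put $\check\phi_1(g)=\phi_1(g^{-1})$. Unfolding shows that the integral converges absolutely and equals $O_t(\gamma,\check\phi_1*\phi_2)$. In particular, for $\phi\in\cH$ and $f\in R^{W_M}$,
\begin{equation}\label{eq:pairing}
O_t(\gamma,\phi)=\langle\Psi_1^0,\phi\Psi_2^0\rangle_\gamma,\qquad
O_t(\gamma,\Phi(f))=\langle\Psi_1^0,\psi_f\Psi_2^0\rangle_\gamma.
\end{equation}
The first identity and Proposition~\ref{prop:galois} give
\begin{equation}\label{eq:a}
\fa\subset\cV_\kappa\qquad\text{for all }\kappa.
\end{equation}

\begin{proposition}\label{prop:difference}
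There is an integer $d_0$ such that
\[
O_t\big(\gamma,\Phi(\beta_{1/t}\,f\,\theta)\big)=0
\]
for all $t\in\C^\times$, all $\gamma\in G^-$, and all $f\in R^{W_M}$ of depth at least $d_0$.
\end{proposition}

\begin{proof}
Fix $t$ until the last step.

\emph{Step 1: separating the two multipliers.} The anti-involution $m^*=w_0m^{-1}w_0$ of $M$ sends $\vp^\lambda$ to $\vp^{-w_0\lambda}$ and preserves $\delta(\vp^\lambda)$. By Macdonald's formula, it acts on $R^{W_M}$ through $x_i\mapsto x_{n+1-i}^{-1}$, $y_j\mapsto y_{n+2-j}^{-1}$. This substitution takes $\beta_{1/t}$ to $\beta_t$. Since $m^{-1}\Psi_1^0=w_0m^*\Psi_1^0$, formula \eqref{eq:pairing} and the invariance of the pairing give
\begin{equation}\label{eq:split}
O_t\big(\gamma,\Phi(\beta_{1/t}f\theta)\big)=\int_M\psi_f(m)\,\langle\Psi_1,w_0m\Psi_2\rangle_\gamma\,dm,
\end{equation}
where $\Psi_1=\psi_{\beta_t}\Psi_1^0$ and $\Psi_2=\psi_\theta\Psi_2^0$.

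\emph{Step 2: passing to the Jacquet modules.} Let $u\in U_P$ and let $\Psi_i'\in\cM_i$ be arbitrary. As $d\to\infty$, the elements $mum^{-1}$ and $m^{-1}w_0uw_0m$ tend to $1$ uniformly for $m\in M^{\ge d}$. The stabilizers of the $\Psi'_i$ are open. Hence, for large $d$ and all $m\in M^{\ge d}$,
\[
\langle\Psi_1',w_0mu\Psi_2'\rangle_\gamma=\langle\Psi_1',w_0m\Psi_2'\rangle_\gamma=\langle u\Psi_1',w_0m\Psi_2'\rangle_\gamma.
\]
Only the invariance of the pairing has been used, so the bound on $d$ is independent of $\gamma$. By Propositions~\ref{prop:galois} and~\ref{prop:rankin}, $\Psi_i$ differs from some $\Psi_i^\circ\in\cM_i^\circ$ by a finite sum of vectors of the form $u\Psi_i'-\Psi_i'$. Therefore
\[
\langle\Psi_1,w_0m\Psi_2\rangle_\gamma=\langle\Psi_1^\circ,w_0m\Psi_2^\circ\rangle_\gamma\qquad(m\in M^{\ge d})
\]
for large $d$, again independently of $\gamma$.

\emph{Step 3: supports.} Choose compact sets $C_i\subset G_i^\circ$ such that $\Psi_i^\circ$ is supported in $C_iH_i$. The last pairing vanishes unless $\gamma\in H_1C_1^{-1}w_0mC_2H_2$. By Proposition~\ref{prop:avoid}, there is thus an integer $d(t)$ such that \eqref{eq:split} vanishes for all $\gamma\in G^-$ and all $f$ of depth at least $d(t)$.

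\emph{Step 4: uniformity in $t$.} Since $\C^\times$ is uncountable, $d(t)$ takes some value $d_0$ infinitely often. For fixed $f$ and $\gamma$, the left side of \eqref{eq:split} is a Laurent polynomial in $t$. If $\gamma\in G^-$ and $f$ has depth at least $d_0$, this polynomial has infinitely many zeros and so vanishes.
\end{proof}

\begin{corollary}\label{cor:kernel}
Let $\kappa\ge1$. For large $d$, we have $\Phi(\beta_{-1}^\kappa f\theta)\in\cV_\kappa$ for all $f\in R^{W_M}$ of depth at least $d$.
\end{corollary}

\begin{proof}
Write $\beta_{-1}^\kappa=(\beta_{-1}-\beta_{1/t})^\kappa+\beta_{1/t}\,f_t$ with $f_t\in R^{W_M}[t^{\pm1}]$. The first term is divisible by $(t+1)^\kappa$. If $d$ is large, then $f_tf$ has depth at least $d_0$ for every $t$. The second term then contributes nothing to $O_t$ on $G^-$, by Proposition~\ref{prop:difference}.
\end{proof}

\section{A triangular family of orbits}\label{sec:lower}

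In this section $\nu$ and $\mu$ denote sequences of integers of the form $\nu_1\ge\dots\ge\nu_{n-1}>\nu_n=0$. Put
\[
\lambda_\nu=\big((\nu_2,\nu_4,\dots,0,\dots,0),\ (\nu_1,\nu_3,\dots,0,\dots,0)\big)\in\Z^n\times\Z^{n+1},
\]
\[
\phi^\nu=\mathbf 1_{K\vp^{\lambda_\nu}K},\qquad \varrho_p(\nu)=\sum_{i\le p}(p+1-i)\nu_i\quad(1\le p\le n).
\]

Attach to $\gamma\in G$ the semilinear involutions of $E^{n+1}$ given by
\[
\tau_p(u)=s_{n+1}\bar u\quad(p\text{ odd}),\qquad \tau_p(u)=\diag(s_n,1)\bar u\quad(p\text{ even}).
\]
They act on linear forms by $\tau_p\ell=\overline{\ell\circ\tau_p}$. Define $u_0=e$, $u_p=\tau_pu_{p-1}$ and $u_0^*=e^*$, $u_p^*=\tau_pu_{p-1}^*$. Put
\[
\Omega_p=u_0\wedge\dots\wedge u_p,\qquad \Omega_p^*=u_0^*\wedge\dots\wedge u_p^*,\qquad D_p=\Omega_p^*(\Omega_p).
\]
The $D_p$ are invariant under $H_1\times H_2$. Replacing $\gamma$ by $h_1\gamma$ multiplies $\Omega_n$ by $\det h_1$ and $\Omega_n^*$ by its inverse. Since $T=\tau_2\tau_1$ and $\tau_2e=e$, the sequence $(u_p)$ is $e,T^{-1}e,Te,T^{-2}e,\dots$, and similarly for $(u_p^*)$. Hence $D_n=D(\gamma)$. The valuation of a vector will mean the least valuation of its coordinates.

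Because $E/F$ is unramified, the lattices in $E^k$ stable under $u\mapsto s_k\bar u$ are the $\gamma_kh\cO^k$ with $h\in\GL_k(F)$. So $\gamma\in K\vp^\lambda KH_2$ if and only if, in both factors, some stable lattice has position $\lambda$ relative to $\cO^k$.

\begin{lemma}\label{lem:bound}
If $\gamma\in K\vp^{\lambda_\nu}KH_2$ is regular semisimple, then $v(\Omega_p)\ge-\varrho_p(\nu)$ and $v(\Omega_p^*)\ge-\varrho_p(\nu)$ for $1\le p\le n$.
\end{lemma}

\begin{proof}
Let $V_p$ be the span of $u_0,\dots,u_p$, with $V_{-1}=0$, and let $L=\cO^{n+1}$. Define $a_p$ by the condition that $\vp^{a_p}u_p$ generate the image of $L\cap V_p$ in $V_p/V_{p-1}$. Then $a_0=0$ and $v(\Omega_p)=-(a_0+\dots+a_p)$. It suffices to prove that $a_p\le\nu_1+\dots+\nu_p$.

Fix a parity. By hypothesis there is a lattice $L'\subset L$, stable under the involution of that parity, with $L/L'\cong\bigoplus_i\cO/\vp^{\nu_i}$, where $i$ runs over the indices of that parity. Define $a_p'$ for $L'$ as we did $a_p$ for $L$. If $i$ has the given parity, then $\tau_i$ preserves $V_{i-2}$ and sends $u_{i-1}$ to $u_i$. Hence $a_i'\le a_{i-1}'$, and
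\begin{equation}\label{eq:step}
a_i-a_{i-1}\le(a_i-a_i')+(a_{i-1}'-a_{i-1}).
\end{equation}
The first term on the right is $\le0$, since $L'\subset L$. By the usual relation between the Iwasawa and Cartan decompositions \cite[V]{Mac}, the vector $(a_j'-a_j)_j$ lies in the convex hull of the permutations of the relative position of $L'$ and $L$. So the sum of $a_i-a_{i-1}$ over the $i\le p$ of the given parity is at most the sum of $\nu_i$ over the same indices. Adding the results for the two parities gives the required bound on $a_p$.

For $\Omega_p^*$ use the dual lattices. The inclusion is reversed, so the second term on the right of \eqref{eq:step} is $\le0$, and the first is estimated in the same way.
\end{proof}

\begin{proposition}\label{prop:independent}
The functions $\gamma\mapsto\frac{d}{dt}\big|_{t=-1}O_t(\gamma,\phi^\nu)$ on $G^-$ are linearly independent.
\end{proposition}

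\begin{proof}
Write the standard basis of $E^{n+1}$ as $e_0=e,e_1,\dots,e_n$. Given $\nu$, put $c_p=\vp^{-\nu_p}$ for $p<n$, and choose $c_n\in\cO^\times$ with $v(1-c_n\bar c_n)=1$. For $1\le p\le n$ prescribe
\[
\tau_pe_{p-1}=c_pe_{p-1}+\vp^{-\nu_p}e_p,\qquad
\tau_pe_p=\vp^{\nu_p}(1-c_p\bar c_p)e_{p-1}-\bar c_pe_p,
\]
and let each of $\tau_1,\tau_2$ fix the basis vectors on which it is not yet defined. These are semilinear involutions, and $\tau_2$ preserves $E^n$ and fixes $e$. By Hilbert's Theorem~90 they come from some $\gamma^\nu\in G$.

The $p$-th block has determinant $-1$, and the least valuation of its entries is $-\nu_p$. If $L_p=\cO e_{p-1}+\cO e_p$, the stable lattice $L_p\cap\tau_pL_p$ therefore has quotient $\cO/\vp^{\nu_p}$ in $L_p$. Thus $\gamma^\nu\in K\vp^{\lambda_\nu}KH_2$.

Modulo basis vectors of smaller index,
\[
u_p\equiv\prod_{i\le p}\vp^{-\nu_i}\cdot e_p,\qquad u_p^*\equiv\prod_{i\le p}\vp^{\nu_i}(1-c_i\bar c_i)\cdot e_p^*.
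\]
Hence, at $\gamma^\nu$,
\[
v(D_p)=-2\varrho_p(\nu)\quad(p<n),\qquad v(\Omega_n)=-\varrho_n(\nu),\qquad v(\Omega_n^*)=1-\varrho_n(\nu).
\]
In particular $v(D_n)$ is odd, and $\gamma^\nu\in G^-$.

If $O_t(\gamma^\nu,\phi^\mu)\ne0$, Lemma~\ref{lem:bound} gives $\varrho_p(\nu)\le\varrho_p(\mu)$ for all $p<n$. These inequalities define a partial order on the sequences. It remains to show that the diagonal terms have nonzero derivative.

Suppose that $h_1^{-1}\gamma^\nu\in K\vp^{\lambda_\nu}KH_2$. Lemma~\ref{lem:bound} for $p=n$ gives $v(\det h_1)\in\{0,-1\}$. The value $-1$ does occur. Take for $h_1$ the diagonal matrix that multiplies $e_n$ by $\vp^{-1}$ and fixes the other basis vectors; conjugation by it changes only the $n$-th block, which remains integral. Therefore $O_t(\gamma^\nu,\phi^\nu)=c+c't^{-1}$ with $c'>0$, and the derivative at $t=-1$ is nonzero.
\end{proof}

\section{Proof of the large kernel theorem}\label{sec:proof}

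Define $\Xi\in\Lambda_M$ as the product, over the two factors, of
\[
\prod_{i<j\le m_k}(1-z_i^{-1}z_j^{-1})\cdot
\begin{cases}\prod_{i\le m_k}(1-z_i^{-2}),&k\text{ odd},\\[2pt] \prod_{i\le m_k}(1+z_i^{-1}),&k\text{ even}.\end{cases}
\]
Let $\epsilon\in\{\pm1\}^n$ act on $Z$ by inverting free coordinates. For $f\in\Lambda_M$ put
\[
\Sigma(f)(z)=\sum_\epsilon\frac{f(\epsilon z)}{\Xi(\epsilon z)}.
\]
Applied to a rational Schur function in one factor, this sum is Weyl's character formula for $\mathrm{Sp}_{2m_k}$ if $k$ is odd. If $k$ is even it is, up to sign, Weyl's formula for $\mathrm{SO}_{2m_k+1}$ evaluated at $-z$. Hence $\Sigma$ is a $\Lambda$-linear map $\Lambda_M\to\Lambda$ with $\Sigma(1)=1$. Let $\Lambda_M^+\subset\Lambda_M$ be the subring of polynomials in the free coordinates. Since partitions index the irreducible characters of these groups, $\Sigma$ restricts to a linear bijection
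\begin{equation}\label{eq:bijection}
\{f\in\Lambda_M^+:\ f\text{ has degree}\le N\text{ in each coordinate}\}\longrightarrow\Lambda_{\le N}.
\end{equation}

Let $\omega$ be the product of the free coordinates, and put
\[
\Gamma_\kappa=\Big(\beta_{-1}^\kappa\prod_{\alpha\text{ in }U_P}(1-q^{-2}z^{-\alpha})\Big)\Big|_Z\ \in\Lambda_M.
\]
The two products defining $\beta_{-1}$ agree on $Z$. So $\Gamma_\kappa$ is a product of factors $1-cz^{-\lambda}$, where $|c|<1$ and $z^\lambda$ is a product of free coordinates. In particular,
\begin{equation}\label{eq:nonzero}
\Gamma_\kappa(z)\ne0\quad\text{if all free coordinates of $z$ have modulus at least one.}
\end{equation}
Write $\bar\cV_\kappa$ for the image of $\cV_\kappa$ in $\Lambda=\cH/\fa$.

\begin{proposition}\label{prop:explicit}
For large $d$, we have $\Sigma(\Gamma_\kappa\,\omega^d\Lambda_M^+)\subset\bar\cV_\kappa$.
\end{proposition}

\begin{proof}
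Regard $f\in\omega^d\Lambda_M^+$ as an element of $R^{W_M}$ that involves only the variables of the first blocks. It has depth at least $d$. For large $d$, both Corollary~\ref{cor:kernel} and Lemma~\ref{lem:macdonald} apply to $\Phi(\beta_{-1}^\kappa f\theta)$.

Evaluate the sum in Lemma~\ref{lem:macdonald} at a generic point $z\in Z$. Its terms correspond to the ways of distributing the entries of $z$ among the blocks of $M$. The factor $\theta$ vanishes if a first block contains the entry $1$, two mutually inverse entries, or the inverse of the entry in the middle block. The surviving distributions are therefore those given by the points $\epsilon z$. On $Z$, in each factor,
\[
\prod_{\alpha\text{ in }U_P}(1-z^{-\alpha})=\prod_{i,j\le m_k}(1-z_i^{-1}z_j^{-1})\prod_{i\le m_k}(1-z_i^{-1})^{2(k-2m_k)}.
\]
The product of these expressions over the two factors is $\theta|_Z\cdot\Xi$. Thus
\[
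\cS\Phi(\beta_{-1}^\kappa f\theta)\big|_Z=c_P\,\Sigma(\Gamma_\kappa f).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:generation}
$\Sigma(\Gamma_\kappa\Lambda_M)=\Lambda$.
\end{proposition}

\begin{proof}
The left side is an ideal of $\Lambda$. Every maximal ideal of $\Lambda$ comes from a point $z^0\in Z$ whose free coordinates all have modulus at least one. We construct $f\in\Lambda_M$ with $\Sigma(\Gamma_\kappa f)(z^0)=1$. Since $\Xi$ may vanish on the orbit of $z^0$, we prescribe jets of $f$ rather than values.

For a set $I$ of free coordinates, let $\Xi_I$ be the product of those factors of $\Xi$ that involve only coordinates in $I$. Weyl's formula for the trivial character, in lower rank, gives
\begin{equation}\label{eq:lower}
\sum_{\epsilon\in\{\pm1\}^I}\Xi_I(\epsilon z)^{-1}=1.
\end{equation}
Let $z'$ run over the finite orbit of $z^0$ under inversions and $S_{m_n}\times S_{m_{n+1}}$. If some free coordinate of $z'$ has modulus less than one, put $g_{z'}=0$. Otherwise put $g_{z'}=\Xi/\Xi_{I(z')}$, where $I(z')$ is the set of free coordinates that have modulus one at $z'$.

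Choose a line through $z^0$ on which none of the functions $\Xi(\epsilon z)$ vanishes identically. Let $j$ be an integer larger than their orders of vanishing at $z^0$ along this line. By \eqref{eq:nonzero} and the Chinese remainder theorem, there is $f\in\C[Z]$ such that $\Gamma_\kappa f-g_{z'}$ vanishes to order at least $j$ at each $z'$. These conditions are permuted by $S_{m_n}\times S_{m_{n+1}}$, so after averaging we may assume that $f\in\Lambda_M$.

Now let $z$ tend to $z^0$ along the line. In the term of $\Sigma(\Gamma_\kappa f)(z)$ indexed by $\epsilon$, replacing $\Gamma_\kappa f$ by $g_{\epsilon z^0}$ causes an error that tends to zero. After this replacement, the terms in which $\epsilon$ inverts a coordinate outside $I(z^0)$ vanish. The others add up to the left side of \eqref{eq:lower} for $I=I(z^0)$. Hence $\Sigma(\Gamma_\kappa f)(z^0)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
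(1) Let $\bar\fb$ be the image of $\fb$ in $\Lambda$, and take $d$ as in Proposition~\ref{prop:explicit}. Since $\Lambda_M$ is finite over $\Lambda$, the algebra $\Lambda_M/\bar\fb\Lambda_M$ is finite-dimensional. In it the inverse of the unit $\omega$ is a polynomial in $\omega$. As $\Lambda_M=\Lambda_M^+[\omega^{-1}]$, it follows that
\[
\Lambda_M=\omega^d\Lambda_M^++\bar\fb\Lambda_M.
\]
Multiply by $\Gamma_\kappa$ and apply $\Sigma$. Propositions~\ref{prop:explicit} and~\ref{prop:generation} give $\Lambda=\bar\cV_\kappa+\bar\fb$, and then \eqref{eq:a} gives $\cH=\cV_\kappa+\fb$. Maximal ideals of $\cH$ have codimension one, so none of them contains $\cV_2$. This proves the last assertion of (1).

(2) There are $\binom{N+n-2}{n-1}$ sequences $\nu$ with $\phi^\nu\in\cH_{\le N}$, so Proposition~\ref{prop:independent} gives the lower bound.

For the upper bound, take $d$ so large that Proposition~\ref{prop:explicit} holds for $\kappa=2$ and $\Gamma_2\omega^d\in\Lambda_M^+$. This nonzero polynomial has degree at most $d$ in each coordinate. Let $N\ge d$. By \eqref{eq:bijection}, the map $f\mapsto\Sigma(\Gamma_2\omega^df)$ embeds the elements of $\Lambda_M^+$ of degree at most $N-d$ in each coordinate into $\bar\cV_2\cap\Lambda_{\le N}$. By \eqref{eq:a}, $\dOrb$ factors through $\Lambda/\bar\cV_2$. Hence
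\[
\dim\dOrb(\cH_{\le N})\le\dim\Lambda_{\le N}-\dim\Lambda_{\le N-d},
\]
which is $O(N^{n-1})$ by \eqref{eq:dim}.
\end{proof}

For the last statement we return to the normalization of the introduction. Let $\mathrm{BC}$ be the base change map from $\cH$ onto the spherical Hecke algebra of the product of unitary groups.

\begin{corollary}\label{cor:int}
Let the residue characteristic be odd. Assume the commutativity conjecture and the arithmetic fundamental lemma conjecture of \cite{LRZ24}, so that for matching $g$ and $\gamma\in G^-$ the intersection number $\operatorname{Int}(g,\mathrm{BC}(\phi))$ equals $\dOrb(\gamma,\phi)$ up to a nonzero factor independent of $\phi$. Then the kernel of $\operatorname{Int}$ surjects onto every finite-dimensional quotient algebra of the unitary Hecke algebra. In particular it generates the unit ideal.
\end{corollary}

\begin{proof}
The kernel contains $\mathrm{BC}(\cV_2)$. Apply Theorem~\ref{thm:main}(1) to the preimage in $\cH$ of an ideal of finite codimension.
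\end{proof}

\end{document}
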